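# SEARCHING FOR A TRAIL IN AN ARBITRARY NETWORK

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent Gaussian observations are attached to the vertices of an oriented graph, and one must decide whether their mean is raised by $\mu$ along some unknown path joining two given vertices. The smallest detectable $\mu$ has been studied for lattices and trees. We determine it for every graph on $n$ vertices, up to a factor of order $(\log n)^{3/2}$, by a max–min formula. A test built in polynomial time comes within the same factor of the minimax threshold. At the price of one more logarithm, the test becomes a multiscale scan evaluated in nearly linear time.

The graph may have cycles and unbounded degrees, and its vertices may carry arbitrary positively correlated templates. We also express the threshold through an isoperimetric constant, and treat unknown signs and other distributions. In contrast, for self-avoiding paths of prescribed length in graphs with cycles, efficient tests can lose a power of $n$ if one-way functions exist. The main tool is an inequality for the Gaussian measure of a monotone set that is moved along a flow.

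## 1. Introduction

This paper concerns the detection of a faint trail in a network of arbitrary shape. Let $G=(V,E)$ be an oriented graph with $n\ge3$ vertices, an origin $o$ that no edge enters, and a terminal $t$ that no edge leaves. A *path* is a self-avoiding oriented path from $o$ to $t$. Each vertex carries a *template* $\theta_v\in\mathbb R^d$, and for $S\subset V$ we write $\theta_S=\sum_{v\in S}\theta_v$. We observe $Y\in\mathbb R^d$ and test the following hypotheses.

- Under $H_0$, $Y\sim N(0,I)$.
- Under $H_1$, $Y\sim N(\mu\theta_S,I)$ for some unknown path $S$, where $\mu>0$.

We assume that a path exists, that $\theta_S\ne0$ for every path, and, except in Section 4.1, that

$$\langle\theta_u,\theta_v\rangle\ge0\qquad\text{for all }u,v\in V.\tag{1.1}$$

Three cases are worth keeping in mind.

- *The node model.* The nonzero templates are distinct coordinate vectors. This is the model of Arias-Castro, Candès, Helgason and Zeitouni [4]. Unknown endpoints are handled by giving $o$ and $t$ zero templates and joining them to all admissible endpoints.
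- *The sensor model.* The nonzero templates are coordinate vectors, not necessarily distinct. A vertex may then record hidden information, such as the velocity of a target of which only the position is seen.
- *Blurred trails.* Each template is a nonnegative profile, so the mean may vary along the path and decay away from it.

### 1.1. Motivation

The problem was posed in [4] for general networks, with applications to chirps, curves in images and river pollution. It was analyzed there mainly on lattices and regular trees. Two kinds of test were used: a weighted average of the data, and the generalized likelihood ratio test (GLRT), which rejects for large $\max_S\langle\theta_S,Y\rangle$. Both can fail badly on other graphs.

For an example in the node model, join $o$ to $t$ by $k$ disjoint thin corridors of $k$ vertices each. Add one wide corridor, made of $k$ layers of two vertices, with consecutive layers fully connected. A scan over the $k+1$ corridor sums succeeds once $\mu\gg\sqrt{(\log k)/k}$.

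The average of the thin signals has norm one, so every linear test is asymptotically powerless when $\mu\to0$. Under $H_0$, the best path in the wide corridor scores $(\pi^{-1/2}+o(1))k$. The GLRT therefore misses a thin trail even at $\mu=1/2$.

Two questions follow. Which feature of a network sets its threshold? And can that threshold be approached efficiently, although there may be exponentially many paths?

### 1.2. A first look at the results

The *risk* of a test is its probability of Type I error plus its largest probability of Type II error. Let $R(\mu)$ be the infimum of the risk over all tests, and let

$$\mu^*=\inf\{\mu:R(\mu)\le1/2\}.$$

Throughout, $|\cdot|$ is the Euclidean norm. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

#### 1.2.1. The threshold

A *field* $f$ assigns to each vertex a filter $f_v\in\mathbb R^d$ with $|f_v|\le1$. Its gain and its length along a path $S$ are

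$$g_f(S)=\sum_{v\in S}\langle f_v,\theta_v\rangle,\qquad \ell_f(S)=1+\sum_{(u,v)\in S}|f_u-f_v|,$$

where the last sum is over the edges of $S$. Define

$$\rho=\max_f\ \min_S\ \frac{g_f(S)}{\ell_f(S)}.\tag{1.2}$$

A constant field is a linear test. In (1.2) the filter may follow the path, but it pays for every change.

**Theorem 1.1.** *For every network obeying (1.1), there is a test with risk at most $1/n$ whenever $\mu\rho\ge5\sqrt{\log n}$. Conversely, $R(\mu)\ge1-C\mu\rho\log n$ for all $\mu$. In particular,*

$$\frac{c}{\rho\log n}\le\mu^*\le\frac{5\sqrt{\log n}}{\rho}.$$

Thus, along any sequence of networks, all tests are asymptotically powerless if $\mu\rho\log n\to0$. The order of the upper bound is attained by the corridors above.

#### 1.2.2. Computation

**Theorem 1.2.** *Assume (1.1), and let the templates have rational coordinates.*

*(i) One can construct in polynomial time a scan over at most $|E|+1$ linear filters whose risk is at most $1/n$ whenever $\mu\ge C(\log n)^{3/2}\mu^*$.*

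*(ii) In the sensor model, one can construct in polynomial time a randomized scan that is evaluated in $O(n\log^2n)$ operations and has risk at most $2/n$ whenever $\mu\ge C(\log n)^{5/2}\mu^*$.*

Neither test needs to know $\mu$, and the construction is carried out once for each network.

#### 1.2.3. Isoperimetry

For $Q\subset V$, let $e_Q(S)$ be the number of times $S$ enters $Q$, a start in $Q$ counting as an entry. Put

$$\iota=\inf_\pi\ \max_{Q\subset V}\ \frac{|\mathbf E_\pi\theta_{S\cap Q}|}{\mathbf E_\pi e_Q(S)},$$

where $\pi$ ranges over priors on paths and $0/0=0$. The ratio depends on $\pi$ only through the flow that it induces.

**Theorem 1.3.** *Under (1.1),*

$$\frac{c}{\iota\log^2n}\le\mu^*\le\frac{5\sqrt{\log n}}{\iota}.$$

For an evenly spread flow in a node model of bounded degree, the ratio is of the order of the square root of the volume of $Q$ divided by its perimeter. So the plane, the central example of [4], is the critical case.

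#### 1.2.4. Paths of prescribed length

Section 5 of [4] considers all self-avoiding paths with exactly $m$ vertices that start at the origin. In a layered graph this is a case of our model. In a graph with cycles it is not, and the conclusion of Theorem 1.2 fails.

**Theorem 1.4.** *Suppose there are one-way functions secure against circuits of polynomial size. Then there are $\kappa>0$ and a sequence of oriented graphs and lengths $m$ with the following property. In the node model with self-avoiding paths of $m$ vertices from the origin, every test computed by circuits of polynomial size is asymptotically powerless at some $\mu\ge n^\kappa\mu^*$.*

### 1.3. Innovations and earlier work

For the planar lattice of depth $m$, [4] places the threshold between $(\log m)^{-1}(\log\log m)^{-1/2}$ and $(\log m)^{-1/2}$. Chatterjee and Zeitouni [10] extend this to an unknown starting point. Berger and Peres [8] study the trails of random walks. Other classes of sets are treated in [1, 3], and computational questions for subgraphs of the complete graph in [1, 11]. On lattices and trees these special analyses are sharper than Theorem 1.1, whose point is that it assumes nothing about the graph.

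Efficient scans on general graphs appear in [18, 19, 20]. They relax the GLRT for connected sets or for sets with a small boundary, and are shown to be nearly optimal on particular families of graphs. The tests of [13] apply to general unions of convex hypotheses, but they enumerate the members of the union. To our knowledge, no efficient test was known to be within logarithmic factors of the threshold on every oriented network.

The difficulty lies in the lower bound. As in [4], we use the second moment method, with a prior that has exponential intersection tails in the sense of Benjamini, Pemantle and Peres [7]. On lattices such priors are built from unpredictable walks [7, 15]. Here we extract one from the dual of (1.2).

This is a rounding problem. General rounding methods for paths under many linear constraints [5] lose a factor $n^{\epsilon}$ in time $n^{O(1/\epsilon)}$, whereas our Proposition 2.4 loses $\sqrt{\log n}$. The idea of pulling a set backward through a sequence of vectors while controlling its Gaussian measure comes from Banaszczyk [6]. The tilted Gaussian measures that we place on the edges are reminiscent of self-balancing and self-repelling walks [2, 22].

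### 1.4. Organization of the paper

Section 2 proves Theorem 1.1, and Section 3 proves Theorems 1.2 and 1.3. Section 4 treats unknown signs and other distributions. Section 5 proves Theorem 1.4, and Section 6 lists open questions.

## 2. The detection threshold

Let $\mathcal K$ be the convex cone generated by the templates. By (1.1), any two vectors in $\mathcal K$ have a nonnegative inner product.

### 2.1. Proof of Theorem 1.1: upper bound

Say that a family of vectors of norm at most one *has margin $r$* if, for every path $S$, some member $w$ satisfies $\langle w,\theta_S\rangle\ge r$.

Given such a family with at most $M$ members, reject $H_0$ when $\max_w\langle w,Y\rangle>\sqrt{2\log(Mn)}$. The bound $\mathbf P(N(0,1)>x)\le\frac12e^{-x^2/2}$ shows that this scan has risk at most $1/n$ as soon as

$$\mu r\ge2\sqrt{2\log(Mn)}.\tag{2.1}$$

**Lemma 2.1.** *A field with $g_f\ge r\ell_f$ on all paths yields a family of at most $|E|+1$ vectors of $\mathcal K$ with margin $r$.*

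*Proof.* Let $\Pi$ be the projection onto $\mathcal K$. For each nonzero $y$ among $f_t$ and the differences $f_u-f_v$, $(u,v)\in E$, take $w=\Pi y/|y|$.

Let $S=(v_1,\dots,v_k)$ be a path and let $s_i=\theta_{v_1}+\dots+\theta_{v_i}$. Summation by parts gives

$$g_f(S)=\langle f_t,s_k\rangle+\sum_{i<k}\langle f_{v_i}-f_{v_{i+1}},s_i\rangle.$$

Both $s_i$ and $\theta_S-s_i$ lie in $\mathcal K$, so $\langle y,s_i\rangle\le\langle\Pi y,s_i\rangle\le\langle\Pi y,\theta_S\rangle$ for every $y$. Hence $g_f(S)\le\ell_f(S)\max_w\langle w,\theta_S\rangle$. $\square$

Apply the lemma with $r=\rho$, and (2.1) with $M=n^2$. This proves the upper bound.

The lemma also gives $\rho\le\min_S|\theta_S|$. For the corridors of Section 1.1, let $f_v$ be the normalized indicator of the corridor containing $v$, with $f_o=f_t=0$. This shows that $\rho\asymp\sqrt k$. The uniform prior on the thin corridors, used in (2.2) below, gives $\mu^*\ge c\sqrt{(\log k)/k}$. Thus the factor $\sqrt{\log n}$ is needed.

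### 2.2. Proof of Theorem 1.1: lower bound

Let $L$ be the likelihood ratio for a prior $\pi$, and let $N=\langle\theta_S,\theta_{S'}\rangle$, where $S$ and $S'$ are independent draws from $\pi$. As in [4],

$$R(\mu)\ge1-\tfrac12\sqrt{\mathbf E_0L^2-1},\qquad \mathbf E_0L^2=\mathbf Ee^{\mu^2N}.\tag{2.2}$$

We therefore seek a prior under which $N$ has a light tail.

*Flows that carry a current.* A *flow* is a family $p_e\ge0$, $e\in E$, with the following properties. The outflow at $o$ and the inflow at $t$ equal one. At any other vertex $v$, inflow and outflow have a common value $p_v\le1$. We set $p_o=p_t=1$. Every path defines a flow, and $\sum_ep_e\le n$ for every flow.

Given vectors $J_e\in\mathbb R^d$, let $J_v^-$ and $J_v^+$ be their sums over the edges entering and leaving $v$, respectively. Put

$$\Delta_v=p_v\theta_v+J_v^--J_v^+.$$

Call $(p,J)$ *$r$-admissible* if $p$ is a flow and

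$$|J_e|\le rp_e\quad\text{for all }e,\qquad\sum_v|\Delta_v|\le r.$$

For a compact convex set $\mathcal F$ of flows, define

$$\Psi_r(f)=\min_{p\in\mathcal F}\Big[\sum_vp_v\langle f_v,\theta_v\rangle-r\sum_{(u,v)\in E}p_{uv}|f_u-f_v|\Big].$$

**Lemma 2.2.** *If $\Psi_r(f)\le r$ for every field $f$, then an $r$-admissible pair exists. In particular, a $\rho$-admissible pair exists.*

*Proof.* We have

$$\sum_v\langle f_v,\Delta_v\rangle=\sum_vp_v\langle f_v,\theta_v\rangle+\sum_{(u,v)\in E}\langle J_{uv},f_v-f_u\rangle.$$

So $\Psi_r(f)$ is the minimum of the left side over the compact convex set $\{(p,J):p\in\mathcal F,\ |J_e|\le rp_e\}$. By the minimax theorem, $\max_f\Psi_r(f)$ is the minimum of $\sum_v|\Delta_v|$ over that set. This proves the first claim.

For the second, let $\mathcal F$ be the convex hull of the paths. For each $f$, some path has $g_f\le\rho\ell_f$, and so $\Psi_\rho(f)\le\rho$. $\square$

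The lower bound now follows from the next statement, which we prove in three steps.

**Proposition 2.3.** *If an $r$-admissible pair exists, then some prior satisfies $\mathbf EN^k\le k!\,(Cr\log n)^{2k}$ for all $k\ge0$. Consequently, $R(\mu)\ge1-C\mu r\log n$.*

*Moving a set along a flow.* Fix an $r$-admissible pair and set

$$T=3\sqrt{\log n},\qquad\varepsilon=e^{-T^2/2},\qquad\delta=\frac1{10rT},\qquad a=\frac\delta4.$$

Call a vertex *light* if $|\theta_v|\le20r$, and a path light if all its vertices are. Call $A\subset\mathbb R^d$ *decreasing* if $A-\mathcal K\subset A$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $\xi$ be a standard normal variable, with density $\varphi$.

**Proposition 2.4.** *For every decreasing Borel set $A$,*

$$\gamma\{x:\ x+a\theta_S\in A\text{ for some light path }S\}\ge\gamma(A)-\tfrac14.$$

The shifts $a\theta_S$ may be very long, so that each single translate of $A$ has negligible measure. The proposition says that the freedom to choose the path makes up for this.

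*Proof.* Let $A_v$ be the set of $x$ such that $x+a\sum_i\theta_{v_i}\in A$ for some oriented walk $(v_i)$ from $v$ to $t$ through light vertices, with repetitions allowed. Erasing the loops of a walk subtracts an element of $\mathcal K$ from the sum. Hence $A_o$ is the set in the statement.

Put $B_t=A$, and $B_u=\bigcup_{(u,v)\in E}A_v$ for $u\ne t$. All these sets are decreasing and Borel. If $v$ is light, then $A_v=B_v-a\theta_v\subset B_v$. Otherwise $A_v$ is empty.

Define the signed measures

$$\nu_e(dx)=(p_e+\delta\langle J_e,x\rangle)\,\gamma(dx),\qquad\nu_v^\pm(dx)=(p_v+\delta\langle J_v^\pm,x\rangle)\,\gamma(dx).$$

Then $\nu_o^-=\nu_t^+=\gamma$. In all other cases, $\nu_v^-$ is the sum of the $\nu_e$ over the edges entering $v$, and $\nu_v^+$ is the sum over the edges leaving $v$.

We have $\delta|J_e|\le p_e/T$, $\delta|J_v^\pm|\le p_v/T$ and $\mathbf E(\xi/T-1)_+\le\varepsilon$. Thus the negative part of $\nu_e$ has mass at most $\varepsilon p_e$. For an edge $e=(u,v)$ we have $A_v\subset B_u$, and so

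$$\nu_e(A_v)\le\nu_e(B_u)+\varepsilon p_e.\tag{2.3}$$

In the same way, for every Borel set $D$,

$$\nu_v^-(D)\le2p_v\gamma(D)+\varepsilon p_v.\tag{2.4}$$

We claim that every vertex satisfies

$$\nu_v^+(B_v)\le\nu_v^-(A_v)+3\varepsilon p_v+\frac{|\Delta_v|}{9r}.\tag{2.5}$$

If $v$ is not light, then $|\Delta_v|\ge18rp_v$ while $\nu_v^+(B_v)\le2p_v$, so (2.5) holds.

Suppose that $v$ is light and $\theta_v\ne0$. Write $x=y+s\theta_v/|\theta_v|$ with $y\perp\theta_v$. For fixed $y$, the section of $B_v$ is a half-line in $s$ with right endpoint $b(y)\in[-\infty,\infty]$. Let $\beta$ be the Gaussian average of $\varphi(b(y))$. Since $\int_{-\infty}^bs\varphi(s)\,ds=-\varphi(b)$ and $J_v^+-J_v^-=p_v\theta_v-\Delta_v$,

$$\nu_v^+(B_v)-\nu_v^-(B_v)\le-\delta p_v|\theta_v|\beta+\delta|\Delta_v|.\tag{2.6}$$

Let $D=B_v\setminus A_v$. Each nonempty section of $D$ is an interval of length $h=a|\theta_v|\le1/(2T)$ ending at $b(y)$. At a point $s$ of this interval with $|s|\le T$, we have

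$$\varphi(s)\le e^{hT+h^2/2}\varphi(b(y))\le2\varphi(b(y)).$$

Since $\mathbf P(|\xi|>T)\le\varepsilon$, it follows that $\gamma(D)\le2a|\theta_v|\beta+\varepsilon$. By (2.4),

$$\nu_v^-(B_v)-\nu_v^-(A_v)\le4ap_v|\theta_v|\beta+3\varepsilon p_v.\tag{2.7}$$

Add (2.6) and (2.7). The terms in $\beta$ cancel, and $\delta\le1/(9r)$, which gives (2.5). If $\theta_v=0$, both inequalities hold without these terms. The claim is proved.

Finally, sum (2.5) over the vertices:

$$\gamma(A)+\sum_{e=(u,v)}\nu_e(B_u)\le\gamma(A_o)+\sum_{e=(u,v)}\nu_e(A_v)+3n\varepsilon+\tfrac19.$$

By (2.3), $\gamma(A)\le\gamma(A_o)+4n\varepsilon+1/9$. To conclude, note that $4n\varepsilon=4n^{-7/2}<1/9$. $\square$

*A sub-Gaussian prior.* Put $\sigma^2=8/a^2$, which is a constant multiple of $r^2\log n$.

**Lemma 2.5.** *There is a prior $\pi$ on light paths such that, for every set $\mathcal A$ of paths with $\pi(\mathcal A)>0$,*

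$$\big|\mathbf E_\pi[\theta_S\mid S\in\mathcal A]\big|^2\le\sigma^2\log\frac4{\pi(\mathcal A)}.\tag{2.8}$$

*Proof.* Let $\lambda$ be a finitely supported probability measure on $\mathcal K$, and put

$$U(x)=\int e^{\langle w,x\rangle-|w|^2/2}\,\lambda(dw).$$

The set $A=\{U\le4\}$ is decreasing, and $\gamma(A)\ge3/4$ because $\int U\,d\gamma=1$. The set in Proposition 2.4 then has measure at least $1/2$, so it meets $-A$. Hence there are a point $x$ and a light path $S$ with $U(-x)\le4$ and $U(x+a\theta_S)\le4$. By the Cauchy–Schwarz inequality,

$$\int e^{a\langle w,\theta_S\rangle/2-|w|^2/2}\,\lambda(dw)\le4.$$

Such a path exists for every $\lambda$. Apply the minimax theorem to each finite subset of $\mathcal K$, and then use compactness of the set of priors. We obtain one prior $\pi$ on light paths with

$$\mathbf E_\pi e^{a\langle w,\theta_S\rangle/2}\le4e^{|w|^2/2}\qquad\text{for all }w\in\mathcal K.$$

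Let $\bar\theta\in\mathcal K$ be the conditional mean in (2.8), and take $w=a\bar\theta/2$. Jensen's inequality gives $\pi(\mathcal A)e^{a^2|\bar\theta|^2/4}\le4e^{a^2|\bar\theta|^2/8}$, which is (2.8). $\square$

*Moments of the overlap.* Let $M_k=\mathbf EN^k$ under this prior. For $\mathbf u\in V^k$, let $\pi_{\mathbf u}$ be the probability that $S$ contains every entry of $\mathbf u$, and let $\bar\theta_{\mathbf u}$ be the conditional mean of $\theta_S$ on that event. Put $K(\mathbf u,\mathbf v)=\prod_i\langle\theta_{u_i},\theta_{v_i}\rangle$. Summing over tuples of positive probability, we have

$$M_k=\sum K(\mathbf u,\mathbf v)\,\pi_{\mathbf u}\pi_{\mathbf v},\qquad M_{k+1}=\sum K(\mathbf u,\mathbf v)\,\pi_{\mathbf u}\pi_{\mathbf v}\,\langle\bar\theta_{\mathbf u},\bar\theta_{\mathbf v}\rangle.$$

The kernel $K$ is symmetric and nonnegative. So we may replace the last inner product by $|\bar\theta_{\mathbf u}|^2$ to get an upper bound, and (2.8) yields

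$$M_{k+1}\le\sigma^2\sum K(\mathbf u,\mathbf v)\,\pi_{\mathbf u}\pi_{\mathbf v}\log(4/\pi_{\mathbf u}).$$

For $x>0$ we have $x\log(4/x)\le x\log(4n^{2k})+n^{-2k}$. The sum has at most $n^{2k}$ terms, and $K\le(20r)^{2k}\le\sigma^{2k}$ because the paths are light. Therefore

$$M_{k+1}\le\sigma^2\log(4n^{2k})\,M_k+\sigma^{2k+2}.$$

Since $1+\log4\le3\log n$, induction gives $M_k\le k!\,\Lambda^k$ with $\Lambda=3\sigma^2\log n$. This is the first claim of Proposition 2.3.

If $\mu^2\Lambda\le1/2$, then $\mathbf Ee^{\mu^2N}\le1+2\mu^2\Lambda$, and (2.2) gives $R(\mu)\ge1-2\mu\sqrt\Lambda$. For larger $\mu$ this bound is trivial. Proposition 2.3 and Theorem 1.1 are proved. $\square$

## 3. Computation and geometry

### 3.1. Proof of Theorem 1.2: constructing the test

Take $\mathcal F$ to be the polytope of all flows. The function $\Psi_r$ is concave, and linear programming provides its value and a supergradient to any desired accuracy. For a given $r$, the ellipsoid method [14] therefore does one of two things in polynomial time. It either returns a field with $\Psi_r(f)\ge r/2$, or certifies that $\max_f\Psi_r(f)\le r$.

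The latter inequality is obvious when $r\ge\sum_v|\theta_v|$. Start from such a value, and halve $r$ until a field is returned.

To bound the number of rounds, consider the constant field $\theta_V/|\theta_V|$. Every flow sends mass at least one through vertices with nonzero templates. By (1.1), this field therefore has

$$\Psi_r\ge\min_{v:\,\theta_v\ne0}\frac{|\theta_v|^2}{|\theta_V|}.$$

The search stops once $r$ falls below this number, which takes polynomially many rounds.

At the final $r$, the field satisfies $g_f\ge(r/2)\ell_f$ on every path. The preceding round and Lemma 2.2 show that a $2r$-admissible pair exists, so Proposition 2.3 gives

$$r\ge\frac{c}{\mu^*\log n}.\tag{3.1}$$

The projections in Lemma 2.1 are convex quadratic programs. Part (i) now follows from (2.1). $\square$

### 3.2. A multiscale expansion

We use the following result of Fakcharoenphol, Rao and Talwar [12]. Let $\mathrm{dist}$ be a pseudometric on $V$ with diameter at most 2. One can sample in polynomial time nested partitions $\mathcal Q_0=\{V\},\mathcal Q_1,\dots$ such that the cells of $\mathcal Q_j$ have diameter at most $2^{1-j}$ and

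$$\sum_j2^{-j}\,\mathbf P(\mathcal Q_j\text{ separates }u\text{ and }v)\le C\log n\cdot\mathrm{dist}(u,v)\qquad\text{for all }u,v.$$

Apply this with $\mathrm{dist}(u,v)=|f_u-f_v|$, where $f$ is a field. We regard cells at different levels as distinct. Choose a representative filter in each cell $Q\in\mathcal Q_j$. Let $h_Q$ be this filter minus that of the parent cell, or the filter itself if $j=0$.

Then $|h_Q|\le2^{2-j}$, and $f_v$ is the sum of the $h_Q$ over the cells containing $v$. Consequently,

$$g_f(S)=\sum_j\sum_{Q\in\mathcal Q_j}\langle h_Q,\theta_{S\cap Q}\rangle.\tag{3.2}$$

Define $D(S)=\sum_j2^{-j}\sum_{Q\in\mathcal Q_j}e_Q(S)$. The inner sum is one plus the number of edges of $S$ cut by $\mathcal Q_j$. Averaging over the partitions gives

$$\mathbf ED(S)\le C\log n\cdot\ell_f(S).\tag{3.3}$$

### 3.3. Proof of Theorem 1.2: the fast scan

By (3.1), we can compute a field with $g_f\ge r\ell_f$ for some $r\ge c/(\mu^*\log n)$. We may assume that $r\ge n^{-1/2}$, since the constant field given by the normalized indicator of all sensors in use achieves this ratio.

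Let $j_0=\lceil2\log_2n\rceil+3$. The levels $j>j_0$ contribute at most $n2^{2-j_0}\le r/2$ to (3.2).

For $Q\in\mathcal Q_j$ with $j\le j_0$, let $w_Q$ be the positive part of $2^{j-2}h_Q$, restricted to the sensors of the vertices of $Q$. Then $|w_Q|\le1$ and

$$\langle h_Q,\theta_{S\cap Q}\rangle\le2^{2-j}e_Q(S)\,\langle w_Q,\theta_S\rangle.$$

Hence

$$\tfrac r2\,\ell_f(S)\le4D(S)\max_Q\langle w_Q,\theta_S\rangle.$$

By (3.3) and Markov's inequality, for each fixed path the maximum is at least $cr/\log n$ with probability at least $1/2$.

Draw $\lceil\log_2n\rceil$ independent sequences of partitions, and scan over all their filters. A given path fails to have margin $cr/\log n$ with probability at most $1/n$, and the argument for (2.1) bounds the rest of the risk. The filters of one partition have at most $n$ nonzero entries in total, so the scan takes $O(n\log^2n)$ operations. $\square$

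### 3.4. Proof of Theorem 1.3

For the lower bound, let $r>\iota$. Choose $\pi$ with $|\mathbf E_\pi\theta_{S\cap Q}|\le r\,\mathbf E_\pi e_Q(S)$ for all $Q$. For any field, (3.2) gives $\mathbf E_\pi g_f\le4r\,\mathbf E_\pi D$. Averaging over the partitions, we get

$$\mathbf E_\pi g_f\le Cr\log n\cdot\mathbf E_\pi\ell_f.$$

Thus $\rho\le C\iota\log n$, and Theorem 1.1 applies.

For the upper bound, let $r<\iota$. For $Q\subset V$ and a unit vector $w\in\mathcal K$, consider the condition

$$\langle w,\mathbf E_\pi\theta_{S\cap Q}\rangle\le r\,\mathbf E_\pi e_Q(S).$$

It is an affine inequality in the flow of $\pi$, which ranges over a compact convex subset of $\mathbb R^E$. No prior satisfies all these inequalities. By Helly's theorem, some subfamily of at most $|E|+1$ of them already has no common solution.

In particular, each single path $S$ violates one of these. It must then meet the corresponding set $Q$, so that $\langle w,\theta_S\rangle\ge\langle w,\theta_{S\cap Q}\rangle>r$. We have found a family with margin $r$, and (2.1) completes the proof. $\square$

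## 4. Extension to other models

### 4.1. Unknown signs

Oscillatory templates, such as the chirplets of [9], violate (1.1). Suppose instead that the network is *layered*. By this we mean that every path has one vertex in each layer, and that templates from different layers are orthogonal, as they are when supported on disjoint time intervals. Within a layer the templates are arbitrary.

Under $H_1$, let the mean of $Y$ be $s=\sum_{v\in S}\alpha_v\theta_v$, with unknown real amplitudes satisfying $|\alpha_v|\ge\mu$. The matrices $\theta_v\theta_v^\top$ obey (1.1) for the Frobenius inner product. Let $\rho_2$ be the value of (1.2) for these matrix templates.

**Theorem 4.1.** *In this model,*

$$\frac c{\rho_2\log n}\le(\mu^*)^2\le\frac{C\log n}{\rho_2}.$$

*For rational templates, a test constructed in polynomial time has risk at most $1/n$ whenever $\mu\ge C\mu^*\log n$.*

*Proof.* For the lower bound, take the prior of Proposition 2.3 for the matrix templates, together with independent symmetric amplitudes $\pm\mu$. Writing $S_i$ for the vertex of $S$ in layer $i$, we have

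$$\mathbf E_0L^2=\mathbf E\prod_i\cosh\big(\mu^2\langle\theta_{S_i},\theta_{S_i'}\rangle\big)\le\mathbf Ee^{\mu^4N/2},$$

where $N$ is the overlap of the matrix templates. Hence $R(\mu)\ge1-C\mu^2\rho_2\log n$.

For the upper bound, Lemma 2.1 gives at most $n^2$ matrices $W=\sum_uc_u\theta_u\theta_u^\top$, with $c_u\ge0$ and Frobenius norm at most one, that have margin $\rho_2$. By orthogonality of the layers, one of them satisfies $q:=s^\top Ws\ge\mu^2\rho_2$.

Put $x=\log(3n^3)$, and reject when some $Y^\top WY-\operatorname{tr}W$ exceeds $4x$. Let $Z$ be the noise. By [17, Lemma 1], each of the events

$$Z^\top WZ-\operatorname{tr}W>2\sqrt x+2x,\qquad Z^\top WZ-\operatorname{tr}W<-2\sqrt x$$

has probability at most $e^{-x}$. So does the event $\langle Ws,Z\rangle<-\sqrt{2xq}$, because $|Ws|^2\le q$. The risk is therefore at most $(n^2+2)e^{-x}\le1/n$ when $\mu^2\rho_2\ge25x$.

The last assertion follows by using the field computed in Section 3.1. $\square$

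### 4.2. Other distributions at the nodes

Return to the node model. Let the observations $X_v$ be independent, with law $F_1$ on the path and $F_0$ elsewhere. Let $\tau$ be the total variation distance between the two laws, and let $\chi^2=\operatorname{Var}_{F_0}(dF_1/dF_0)$, taken to be infinite if the density does not exist.

**Theorem 4.2.** *If $\tau\rho\ge3\sqrt{\log n}$, then some test has risk at most $2/n$. Every test has risk at least $1-C\chi\rho\log n$.*

*Proof.* Choose a set $B$ with $F_1(B)-F_0(B)=\tau$. Apply the scan of Section 2.1 to $Y_v=2(\mathbf 1_B(X_v)-F_0(B))$, with Hoeffding's inequality in place of the Gaussian tail bound. For the lower bound, $\mathbf E_0L^2=\mathbf E(1+\chi^2)^N\le\mathbf Ee^{\chi^2N}$, and Proposition 2.3 applies. $\square$

In a nondegenerate exponential family whose parameter tends to zero, $\tau$ and $\chi$ are both of the order of that parameter. The same number $\rho$ then governs detection, for instance with Bernoulli, Poisson or exponential data.

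## 5. Paths of prescribed length

We prove Theorem 1.4. A circuit is understood to read polynomially many bits of each observation.

*The graph.* Let $k$ be a power of two. By [16], there is a map, computable in polynomial time, from seeds in $\{0,1\}^k$ to strings $y\in\{0,1\}^{k^6}$ with the following property. For a uniform seed, circuits of polynomial size cannot distinguish $y$ from independent Bernoulli variables of mean $k^{-4}$. Call $y$ *valid* if it is an output of this map with at least $k^2/2$ ones. A uniform seed gives a valid string with probability tending to one.

Write a 3-CNF formula of polynomial size whose satisfying assignments project onto the valid strings. The standard reduction to Hamiltonian paths [21, Section 7.5] turns it into an oriented graph $G_0$ with $n_0=k^{O(1)}$ vertices, an origin, and a final vertex without outgoing edges. Each variable has a vertex with exactly two outgoing edges, labeled true and false. The assignments read from these edges by the Hamiltonian paths from the origin are exactly the satisfying ones.

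Put $l=n_0^2$. For each variable $y_i$, replace its true edge by a chain of $l$ new vertices, and its false edge by $k^7$ parallel chains of $l$ new vertices each. Set $m=n_0+k^6l$.

A self-avoiding path enters at most one chain for each $i$. A path with $m$ vertices must therefore cover $G_0$ and one full chain for each $i$. So it encodes a valid string, and every valid string arises in this way.

*An inefficient test.* Scan over the at most $2^k$ valid strings, using the normalized indicator of the true chains that each one selects. The margin is at least $k\sqrt{l/2}$, and (2.1) gives $\mu^*\le C(kl)^{-1/2}$.

*Efficient tests.* Let $\mu=l^{-1/2}$. Draw the path from a uniform seed, choosing each false chain uniformly at random. Conditioning on validity has a vanishing effect. Removing the signal on the vertices of $G_0$ changes the law of the data by at most $\mu\sqrt{n_0}\to0$ in total variation.

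What remains can be sampled efficiently from $y$. A circuit of polynomial size therefore cannot tell if $y$ is replaced by independent Bernoulli variables. After this replacement,

$$\mathbf E_0L^2\le\big(1+(e-1)(k^{-8}+k^{-7})\big)^{k^6}\to1.$$

Hence every such test is asymptotically powerless. Since $\mu\ge c\sqrt k\,\mu^*$ and $n=k^{O(1)}$, the theorem follows. $\square$

## 6. Discussion

### 6.1. The logarithmic factors

Our results do not determine the threshold up to a constant. Three steps each cost $\sqrt{\log n}$: the union bound (2.1), the truncation in Proposition 2.4, and the conditioning on vertices in the moment estimate. The corridors show that the first loss is inherent in the formula (1.2). We do not know whether the other two are, or whether some efficient test is within a constant factor of $\mu^*$ on every network.

### 6.2. Coherent signals

Theorem 4.1 lets the sign change freely from one layer to the next. When oscillatory templates must be joined with a continuous phase, the alternative is smaller and the threshold may be lower. The proof of Proposition 2.4 relies on monotone sets, and we leave open whether this case has an analogue of (1.2).
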